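# Sharp Bounds on the Observational Appearances of Magnetically Charged Born–Infeld Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal ranges of the rings cast by magnetically charged Born–Infeld (BI) black holes, for every mass, charge and BI parameter that admits a horizon. When the impact parameter is measured in units of the shadow radius, the bending of light lies strictly between that of a BI monopole in flat space and that of an extremal Reissner–Nordström black hole. Both bounds are sharp. They fix the possible edges of every lensing band at every inclination of a thin disk, and they confine the demagnification exponent to $\pi/\sqrt2<\gamma<2\pi$. For a face-on disk, the photon ring is always narrower than 4.4% of the shadow radius. We also prove that the direct image of such a disk carries more flux than all the rings together, for any emission profile outside the photon sphere. This dominance can fail for emission near the horizon.

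## I. Introduction

The images of M87* and Sgr A* [1] have made the lensing structure of black holes an observational subject. Light from a thin disk is classified as direct emission, lens ring or photon ring by the number of times it crosses the disk [2]. Successive images lie in nested lensing bands, which shrink at a rate set by an exponent $\gamma$ [3,4]. High-order rings can be described in the strong deflection approximation [5], and their overlaps have been classified [6]. Energy conditions give local bounds such as $\gamma\le\pi$ when photons follow the spacetime metric [7].

In BI electrodynamics [8], photons follow an effective metric instead [9], so those bounds do not apply. Eiroa computed the strong deflection coefficients of BI black holes numerically [10], and He et al. ray-traced their shadows [11]. Wen, Hong and Tao [12] obtained the ring edges for three choices of the charge and the BI parameter. From three emission models they concluded that direct emission dominates the width of the image and that the two rings are hard to tell apart. Later work treats naked singularities [13] and Lorentz-violating extensions [14]. To our knowledge, no bounds on the ring edges or fluxes valid throughout the BI family have been given.

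This paper supplies such bounds, with no expansion in the charge, the BI parameter or the image order. Section II compares the photon trajectories with two solvable limits, using Geroch's idea of a monotone Hawking mass [15] in the optical geometry. Section III bounds the rings and their fluxes. Section IV concludes. Two technical estimates are proved in the appendices.

## II. Geodesics

### A. The metric

Let $M,P,\beta>0$ be the mass, the magnetic charge and the BI parameter. Up to a conformal factor, the effective metric of Refs. [11,12] is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+h\,d\Omega^2,\qquad h=r^2c^2,\quad c=\sqrt{1+x},\quad x=\frac{a^4}{r^4},\quad a^2=\frac P\beta. \tag{1}$$

The hypergeometric metric function can be written as

$$f=1-\frac{2M}{r}+\frac1r\int_r^\infty\varepsilon\,dr,\qquad \varepsilon=2\beta^2r^2(c-1)=\frac{2P^2}{r^2(1+c)}. \tag{2}$$

We assume only that $f$ has a positive zero. The largest zero is $r_{\rm h}$, and we work in $r>r_{\rm h}$. Extremal black holes and those with $P>M$ are included.

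A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. Define

$$p=\dot f,\qquad z=\frac pf,\qquad A=\frac{p^2}{4f},\qquad j=\frac4{c^2}.$$

Then

$$f+p+\varepsilon=1,\qquad \dot\varepsilon=-\frac{2\varepsilon}{c},\qquad \dot p=\frac{2\varepsilon}{c}-p,\qquad \dot c=-\frac{2x}{c}. \tag{3}$$

Since $(rp)'>0$ and $p(r_{\rm h})\ge0$, each of $f,p,\varepsilon$ lies in $(0,1)$.

The horizon limits how far $P$ can exceed $M$. With $q=\varepsilon(0)=2P^2/a^2$, the inverse of $\varepsilon(r)$ is

$$r(\varepsilon)=P\sqrt{(1-\varepsilon^2/q^2)/\varepsilon}. \tag{4}$$

From $2M=r_{\rm h}+\int_{r_{\rm h}}^\infty\varepsilon\,dr\ge\int_0^\infty\min(1,\varepsilon)\,dr$ we get

$$\frac MP\ge\int_0^{\min(1,\sqrt q)}\sqrt{1-u^4/q^2}\,du .$$

Let $\mu=\int_0^1\sqrt{1-u^4}\,du=0.874\ldots$, so that $\mu^2>3/4$.

- For $q\le1$, we have $q^2(1-M^2/P^2)<q^2(1-3q/4)\le64/243<4/15$.
- For $q\ge1$, the integrand is the length of the vector $(\sqrt{1-q^{-2}},\,q^{-1}\sqrt{1-u^4})$. The triangle inequality gives $q^2(1-M^2/P^2)\le1-\mu^2<1/4$.

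Using also $4M^2(P^2-M^2)\le P^4$ when $q\le1$, we obtain in all cases

$$P^2-M^2<\frac{a^4}{15P^2},\qquad 16M^2(P^2-M^2)\le a^4. \tag{5}$$

### B. The photon sphere

Let $Y=\sqrt{f/h}$, so that $Y^2$ is the effective potential. We introduce

$$v=-hY',\qquad H=hYv',\qquad W=2H+v^2-1.$$

Equation (3) gives

$$v=\sqrt f\Big(\frac2c-c\Big)-c\sqrt A=\frac{c\sqrt f}{2}(j-2-z)<1, \tag{6}$$

$$H=c^2(p+A)-c\varepsilon+x(2+j)f, \tag{7}$$

$$W=3c^2A-(2c+1)\varepsilon+x\,[3p+(5+j)f]. \tag{8}$$

The function $W$ is negative at large $r$ when $P>M$. Appendix A shows that it changes sign at most once.

**Lemma 1.** *There is $r_1\in(r_{\rm h},\infty]$ such that $W>0$ for $r<r_1$ and $W<0$ for $r>r_1$. For $r\ge r_1$ one has $v>0$ and $2H>1-v$.*

Every zero of $v$ therefore has $W>0$, hence $H>1/2$ and $v'>0$. Since $Y$ vanishes at the horizon and at infinity, there is exactly one photon sphere $r_{\rm ph}$, with $v<0$ inside it and $v>0$ outside. The shadow radius is $b_{\rm ph}=1/Y(r_{\rm ph})$. On $[r_{\rm ph},r_1)$ we have $2H>1-v^2\ge1-v$, so

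$$2H>1-v\qquad\text{for all } r\ge r_{\rm ph}. \tag{9}$$

We also need the auxiliary inequality $b_{\rm ph}>4M$. Equation (2) gives $r^2f<(r-M)^2+P^2-M^2$. If $P\le M$, this implies $r_{\rm h}>M$. If $P>M$, then at the photon sphere $j=2+z>2$ and $\varepsilon<1$, so $r_{\rm ph}^2>2P^2/(1+\sqrt2)$. In both cases $r_{\rm ph}>0.9M$, and hence $4M|r_{\rm ph}-M|\le r_{\rm ph}^2$. By Eq. (5),

$$16M^2r^2f<r^4+a^4=r^2h\qquad\text{at } r=r_{\rm ph},$$

which is the required inequality.

### C. The trajectories of photons

Set $y=b_{\rm ph}Y$ and $B=b/b_{\rm ph}$, where $b$ is the impact parameter. On each side of the photon sphere, $y$ is a monotone coordinate with range $(0,1)$. Let $m_{\rm out}(y)$ and $m_{\rm in}(y)$ be the values of $m=1/|v|$ on the two sides. The orbit equation becomes

$$d\phi=\frac{b\,|dr|}{h\sqrt{1-b^2Y^2}}=\frac{B\,m\,|dy|}{\sqrt{1-B^2y^2}},\qquad\text{with}\quad v\,dv=-H\,\frac{dy}{y}. \tag{10}$$

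By Eq. (9), $m_{\rm out}$ increases strictly from $m_{\rm out}(0)=1$.

*Upper bound on $m$.* Twice the Hawking mass of the optical metric is $\mathcal M=(1-v^2)/Y$. It satisfies

$$\mathcal M'=-\frac{vW}{hY^2},\qquad \mathcal M(r_{\rm ph})=b_{\rm ph},\qquad \mathcal M(\infty)=4M.$$

By Lemma 1, $\mathcal M$ increases up to $r_{\rm ph}$ and decreases from there to $r_1$. If $r_1$ is finite, it then increases to $4M<b_{\rm ph}$. Thus $\mathcal M<b_{\rm ph}$ away from the photon sphere, which means $v^2>1-y$. The extremal Reissner–Nordström (RN) metric has $v=1-2M/r$ and $v^2=1-y$.

*Lower bound on $m$.* Put $\lambda=\sqrt f/c$ and $\nu=c\sqrt f$. Equation (6) gives

$$\lambda<\nu<2\lambda-v,\qquad 2\lambda^2-\lambda v=f+p/2<1.$$

Hence $\max(v,0)<\lambda<\lambda_0$, where $\lambda_0=(v+\sqrt{v^2+8})/4$. From Eq. (7),

$$H=v^2-4\lambda v+\nu^2+2\lambda\nu-c\varepsilon<2(\lambda-v)(4\lambda-v)<G(v), \tag{11}$$

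where $G(v)=2(\lambda_0-v)(4\lambda_0-v)>0$. The function $\ln y+\int_0^v u\,du/G(u)$ vanishes at $r_{\rm ph}$ and has derivative $-v(1-H/G)/(hY)$. Away from $r_{\rm ph}$, therefore,

$$\int_0^v\frac{u\,du}{G(u)}<\ln\frac1y .$$

For the BI monopole in flat space, $f=1$ and $p=\varepsilon=0$. Both inequalities in Eq. (11), and hence the last one, then become equalities. So $|v|$ is smaller than its monopole value at the same $y$ and on the same side.

For the monopole, $v=d\sqrt h/dr$, $y^2=2a^2/h$ and $2r=\sqrt{h+2a^2}\pm\sqrt{h-2a^2}$. Combining the two bounds gives

$$\frac12\left[\frac1{\sqrt{1-y^2}}\pm\frac1{\sqrt{1+y^2}}\right]<m_{\rm out/in}(y)<\frac1{\sqrt{1-y}}. \tag{12}$$

The total angle swept by a ray from infinity is

$$\Phi(B)=\begin{cases}\displaystyle\int_0^1\frac{B\,(m_{\rm out}+m_{\rm in})}{\sqrt{1-B^2y^2}}\,dy,&B<1,\\[3mm] \displaystyle\int_0^\pi m_{\rm out}\Big(\frac{\sin\theta}{B}\Big)\,d\theta,&B>1.\end{cases} \tag{13}$$

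Inserting the two sides of Eq. (12) gives elliptic integrals of the first kind, $K(k)$ and $F(\psi,k)$, with modulus $k$:

$$\Phi_{\rm mon}=\begin{cases}B\,K(B),&B<1,\\[1mm] K\big(\frac1B\big)+\frac{B}{\sqrt{1+B^2}}\,K\big(\frac1{\sqrt{1+B^2}}\big),&B>1,\end{cases} \tag{14}$$

$$\Phi_{\rm ext}=\begin{cases}\sqrt{8B}\,\big[K(k)-F\big(\arcsin\frac1{\sqrt{1+B}},k\big)\big],\quad k^2=\frac{1+B}2,&B<1,\\[1mm] 4\sqrt{\frac B{1+B}}\,\big[K(k)-F\big(\frac\pi4,k\big)\big],\quad k^2=\frac2{1+B},&B>1.\end{cases} \tag{15}$$

Near the photon sphere, Eq. (10) gives $v^2\simeq2H_{\rm ph}(1-y)$, so $\Phi=-H_{\rm ph}^{-1/2}\ln|B-1|+O(1)$. The demagnification exponent per half orbit is thus $\gamma=\pi\sqrt{H_{\rm ph}}$, and we have shown that $1/2<H_{\rm ph}<G(0)=4$. This proves the inequalities in our first result.

**Theorem 1.** *Every magnetically charged BI black hole satisfies, for all $B>0$ with $B\ne1$,*

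$$\Phi_{\rm mon}(B)<\Phi(B)<\Phi_{\rm ext}(B),\qquad \frac{\pi}{\sqrt2}<\gamma<2\pi. \tag{16}$$

*None of these bounds can be improved.*

To prove sharpness, take $P=M$, for which $M<r_{\rm h}<2M$ at every $\beta$. As $\beta\to\infty$, the metric tends to extremal RN. As $\beta\to0$, we have $M/a\to0$, and in units of $a$ the metric tends to that of the monopole.

In both limits the convergence is smooth on compact subsets of the limiting exterior. Because $Y$ has a single maximum, $H_{\rm ph}$ and both branches of $m(y)$ converge. Equation (12) then gives dominated convergence in Eq. (13). The lower limit of $\gamma$ agrees with the known extremal RN deflection [16].

## III. Shadows produced by accretion disks

### A. Direct emission, lens ring, and photon ring

A ray traced backward from the observer meets the disk plane for the $n$-th time at $\phi_n=\psi+(n-1)\pi$. The angle $\psi\in(0,\pi)$ depends only on the inclination and the position angle on the screen. For a face-on disk, $\psi=\pi/2$.

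By Eqs. (12) and (13), $\Phi$ increases from $0$ to $\infty$ on $B<1$ and decreases from $\infty$ to $\pi$ on $B>1$. The $n$-th lensing band, defined by $\Phi>\phi_n$, is therefore a single interval $(B_n^-,B_n^+)$, with $B_1^+=\infty$. Theorem 1 now gives the following.

**Corollary.** *In units of $b_{\rm ph}$, at every order and inclination, the lensing band of a BI black hole contains that of the flat-space monopole and is contained in that of extremal RN. Both inclusions are optimal.*

Table I gives the face-on edges. Its entries are the roots of $\Phi_{\rm mon}=\phi_n$ and $\Phi_{\rm ext}=\phi_n$, rounded outward.

| Edge | Lower bound on $b/b_{\rm ph}$ | Upper bound on $b/b_{\rm ph}$ |
|---|---|---|
| Direct image of the horizon, $B_1^-$ | 0.377 | 0.793 |
| Lens ring, inner, $B_2^-$ | 0.854 | 0.9994 |
| Lens ring, outer, $B_2^+$ | 1.009 | 1.323 |
| Photon ring, inner, $B_3^-$ | 0.979 | $1-1.2\times10^{-6}$ |
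| Photon ring, outer, $B_3^+$ | $1+1.6\times10^{-5}$ | 1.023 |

*Table I. Ring edges of all BI black holes for a face-on disk.*

The lens ring thus spans less than $0.47\,b_{\rm ph}$, and the photon ring less than $0.044\,b_{\rm ph}$. As a check, the data of Ref. [12] for $M=1$, $\beta=0.1$, $P=0.6$ give $0.9875$, $1.094$, $0.9993$ and $1.0014$ for the last four rows.

### B. Transfer functions and observed fluxes

From now on the disk is face-on and optically thin. As in Refs. [2,12], the observed intensity is $\sum_n\mathcal I(r_n(b))$, where $r_n$ is the $n$-th transfer function. The profile $\mathcal I(r)\ge0$ includes the redshift factor and is otherwise arbitrary. The flux of the $n$-th image is

$$\mathcal F_n=2\pi\int\mathcal I(r_n(b))\,b\,db .$$

Consider emission outside the photon sphere, and write $m=m_{\rm out}$. Along a ray define $\alpha\in(0,\pi)$ by $\sin\alpha=By$, with $\alpha>\pi/2$ after the turning point. Then

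$$\phi=\int_0^\alpha m(y_\theta)\,d\theta,\qquad y_\theta=\frac{y\sin\theta}{\sin\alpha}.$$

Its partial derivatives are

$$y\frac{\partial\phi}{\partial y}=I\equiv\int_0^\alpha y_\theta\frac{dm}{dy}(y_\theta)\,d\theta>0,\qquad \frac{\partial\phi}{\partial\alpha}=J\equiv m(y)-I\cot\alpha. \tag{17}$$

Clearly $J>0$ for $\alpha\ge\pi/2$. For $\alpha<\pi/2$, integration by parts gives

$$J=\cot\alpha\int_0^\alpha m(y_\theta)\sec^2\theta\,d\theta>0. \tag{18}$$

So $\phi$ increases from $0$ to $\infty$ as $\alpha$ runs over $(0,\pi-\arcsin y)$, and each radius has exactly one image of each order. At fixed $\phi$, Eq. (17) gives $d\ln B/dy=-m/(yJ)<0$. Therefore

$$\mathcal F_n=2\pi b_{\rm ph}^2\int_0^1\mathcal I\,\frac{m}{y^3}\,w_n\,dy,\qquad w_n=\frac{\sin^2\alpha}{J}\bigg|_{\phi=\phi_n}. \tag{19}$$

Only the weight $w_n$ depends on the image order. Appendix B derives the following from Eqs. (9) and (12).

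**Lemma 2.** *For $0<y<1$ and $n\ge2$, one has $w_n<24.3\,e^{-\phi_n/\sqrt2}\,w_1$.*

### C. Observational appearances

We insert Lemma 2 into Eq. (19) and use $e^{-3\pi/(2\sqrt2)}<0.0358$ and $e^{-\pi/\sqrt2}<0.109$.

**Theorem 2.** *For every magnetically charged BI black hole, and every face-on profile supported in $r\ge r_{\rm ph}$ with $0<\mathcal F_1<\infty$,*

$$\mathcal F_n<0.87\,e^{-(n-2)\pi/\sqrt2}\,\mathcal F_1\quad(n\ge2),\qquad \sum_{n\ge2}\mathcal F_n<0.98\,\mathcal F_1. \tag{20}$$

Some restriction on the support is necessary. For an emitting annulus that shrinks onto the horizon, Eq. (10) gives

$$\frac{\mathcal F_2}{\mathcal F_1}\to\frac{(B_2^-)^2\,\partial_B\Phi(B_1^-)}{(B_1^-)^2\,\partial_B\Phi(B_2^-)}. \tag{21}$$

Expanding Eq. (13) for extremal RN gives $\partial_B\Phi_{\rm ext}=4\sum_l d_lB^{2l}$, with

$$d_0=1,\qquad \frac{d_{l+1}}{d_l}=\frac{(4l+2)(4l+6)}{(4l+3)(4l+5)}<1.$$

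Hence $4\le\partial_B\Phi_{\rm ext}\le4/(1-B^2)$. In this limit $B_1^-<\pi/8$ and $0.85<B_2^-<0.86$, so the ratio (21) exceeds $1.2$. By dominated convergence it also exceeds $1$ for $P=M$ and large finite $\beta$. The lens ring of a BI black hole can therefore outshine the direct image.

We can also say when the rings are separate. Let the disk have an inner edge $r_{\rm in}>r_{\rm ph}$, let $n\ge2$, and consider the ray with $B=B_{n+1}^+<1.023$. Its total angle is $\phi_n+\pi$. By reflection symmetry, its radius at $\phi_n$ equals its radius at $\phi=\pi$, which it reaches before turning.

At $\phi=\pi$, Eqs. (12) and (B1) give $\pi/2-\alpha<4(\sqrt2-1)e^{-\pi/\sqrt2}<0.18$. Thus $y>\cos(0.18)/1.023>0.96$ there. Since $B$ decreases with $y$ at fixed $\phi_n$, the $n$-th image of any radius with $y\le0.96$ lies beyond $B_{n+1}^+$.

Consequently, *the images of orders $n\ge2$ are pairwise disjoint whenever $y(r_{\rm in})\le0.96$*, for all values of $M$, $P$ and $\beta$.

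## IV. Conclusion and discussion

We have bounded the whole bending curve of BI black holes between two explicit curves. The family $P=M$ approaches both, so the resulting ranges for the ring edges and for $\gamma$ are optimal. They extend the individual examples of Ref. [12] to all parameters, image orders and inclinations. In particular, $\gamma$ can come arbitrarily close to $2\pi$, twice the maximum that the weak energy condition allows for minimally coupled photons [7].

For a face-on disk, direct emission dominates the flux for every profile outside the photon sphere, but not for every profile outside the horizon. We do not claim that the constants $0.87$ and $0.98$ in Eq. (20) are optimal. Finding the best constants, and treating the fluxes of inclined disks and rotating black holes, remain open problems.

## Appendix A: Proof of Lemma 1

Equation (8) can be written as

$$W=3c^2(A-\varepsilon)+xL,\qquad L=3-\frac{2\varepsilon}{c+1}+(2+j)f>0. \tag{A1}$$

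Let $\Delta=r^2f(A-\varepsilon)$. Equation (3) gives $\dot\Delta=-r^2\varepsilon(1-1/c)(2f+p)<0$, and $\Delta(\infty)=M^2-P^2$. By Eq. (5),

$$r^2f(\varepsilon-A)<\frac{a^4}{15P^2}. \tag{A2}$$

Next let $Q=r^2fW/c^2=3\Delta+a^4Y^2L$. Using $r\,dj/dr=j(4-j)$ and $r\,d\ln Y^2/dr=z+2-j$, we find $\dot Q=a^4Y^2S$, where

$$S=\varepsilon\Big[\frac{z-2}{c+1}-j\Big]+fR,\qquad R=3z^2+(13-j)z+10+j-2j^2. \tag{A3}$$

Wherever $W\le0$, Eq. (A1) gives $A<\varepsilon$, that is, $p<2\sqrt{\varepsilon f}$. At such points

$$\sqrt f>1-\sqrt\varepsilon,\qquad 1-\frac j4=\frac{x}{c^2}<\frac{3\varepsilon}{L}. \tag{A4}$$

**Step 1. If $W=0$ and $S\le0$, then $f>1/4$.**

At $W=0$, Eq. (8) gives

$$\frac\varepsilon f=\frac{X}{j(2c+1)},\qquad X=3z^2+(4-j)(5+3z+j).$$

Dropping the term $\varepsilon z/(c+1)$ in Eq. (A3), we obtain

$$\frac Sf\ge R-\frac{c^2+2c+2}{2(c+1)(2c+1)}X\ge R-\frac5{12}X=\frac{21z^2+(96+3j)z+20+17j-19j^2}{12}.$$

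The last numerator increases with $z$ and is positive for $j\le3/2$. At $z=2j/3-1$ it equals $-\frac{23}3j^2+50j-55$, which is positive on $[3/2,4]$. So $S\le0$ forces $j>3/2$ and $z<2j/3-1$, and then $3X<33+18j-5j^2$.

On this range $j(2c+1)=j+4\sqrt j\ge(7j+8)/3$. Hence

$$\frac1f=1+z+\frac\varepsilon f<\frac{2j}3+\frac{33+18j-5j^2}{7j+8}<4,$$

where the last inequality is equivalent to $j^2+14j>3$.

**Step 2. If $W=0$ and $f>1/4$, then $\varepsilon<1/9$.**

Equations (2), (A1) and (A2) give $\varepsilon f(1+c)L/c^2<2/5$. By Eq. (A4),

$$\frac L{c^2}>L-3\varepsilon=3p+(5+j)f-\frac{2\varepsilon}{c+1}.$$

The arithmetic–geometric mean inequality gives $(1+c)(5+j)=5+(2c+4/c)+(3c+4/c^2)>16$. Thus $(1+c)L/c^2>6p+16f-2\varepsilon$, and

$$\varepsilon f(3-4\varepsilon+5f)<\tfrac15. \tag{A5}$$

Here $\varepsilon<3/4$, so the left side increases with $f$.

- If $\varepsilon\in[1/4,3/4]$, the left side is at least $\varepsilon(17-16\varepsilon)/16\ge13/64$.
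- If $\varepsilon=u^2$ with $u\in[1/3,1/2]$, then by Eq. (A4) it is at least $u^2(1-u)^2(8-10u+u^2)$. This is a product of positive linear factors, hence log-concave, and its endpoint values are $172/729$ and $13/64$.

Both cases contradict Eq. (A5).

**Step 3. If $W\le0$ and $\varepsilon<1/9$, then $S<0$ and $v>0$.**

Equation (A4) gives $f>4/9$, so $z=2\sqrt{A/f}<1$ and $L>34/9$. It then gives $j>62/17$. Therefore $R<26-2j^2<0$ and $S<0$, while $v>0$ by Eq. (6). Reinserting the bound on $j$ yields $L>16/3$ and $x<1/15$.

**Step 4. The sign of $W$.**

At a nondegenerate horizon, $A\to\infty$ and so $W\to\infty$. At a degenerate one, $\varepsilon\to1$ and $A\to1/c$, so $W\to c-1>0$. Thus $W>0$ near the horizon.

If $W$ has a first zero $r_1$, then $S(r_1)\le0$. By Steps 1 and 2, $\varepsilon<1/9$ at $r_1$, and hence for all $r\ge r_1$. In that region Step 3 gives $\dot Q<0$ whenever $Q\le0$. It follows that $W<0$ for all $r>r_1$.

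**Step 5. For $r\ge r_1$, one has $2H>1-v$.**

Integrating $(rf)'=1-\varepsilon$ from the horizon gives

$$rp\ge\int_0^r\min(1,\varepsilon(\tilde r))\,d\tilde r-r\varepsilon=\int_\varepsilon^{\min(1,q)}r(\tilde\varepsilon)\,d\tilde\varepsilon.$$

Here $\varepsilon<1/9$ and $\varepsilon^2/q^2=x/(c+1)^2<1/60$. Substituting $\tilde\varepsilon=\varepsilon u^2$ and using Eq. (4), we get

$$\frac p\varepsilon\ge2\int_1^{60^{1/4}}\sqrt{1-u^4/60}\,du>2\,(60^{1/4}\mu-1)>2.8.$$

Write $N=\sqrt f$, $s=\sqrt A$ and $D=1-N-s$. Since $(N+s)^2=1-\varepsilon+A$, we have $0<D<\varepsilon$. Equations (6) and (7), with $x\ge2(c-1)$, give

$$2H+v-1\ge E+(c-1)\big[4(2+j)f-2\varepsilon-3N-s\big],$$

where $E=2p+2s^2-2\varepsilon+N-s-1$. The bracket is positive by the bounds of Step 3. Finally, $p=2Ns$ and $p+\varepsilon=1-N^2$ give

$$E=p-\tfrac52\varepsilon+\tfrac12(s-2D)^2-\tfrac52D^2>\big(2.8-\tfrac52-\tfrac5{18}\big)\varepsilon>0 .$$

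This completes the proof. ∎

## Appendix B: Proof of Lemma 2

Let $\kappa=1/\sqrt2$ and $C=4(\sqrt2-1)$, so that $\kappa eC<3.185$. For $0<\eta\le\pi/2$,

$$\int_0^{\pi/2-\eta}\frac{d\theta}{\sqrt{1-\sin\theta}}=\sqrt2\ln\Big[(\sqrt2-1)\cot\frac\eta4\Big]\le\sqrt2\ln\frac C\eta. \tag{B1}$$

**1. The direct image.** Here $\phi=\pi/2$, and $\alpha<\pi/2$ because $m>1$. In Eq. (18), write $m=1+(m-1)$ and use $\sec\theta\le\sec\alpha$ in the second term. This gives

$$w_1\ge\frac{\sin^2\alpha}{1+(\pi-2\alpha)/\sin2\alpha}, \tag{B2}$$

and the right side increases with $\alpha$.

With $s=\sin\theta/\sin\alpha$, convexity in $s^2$ gives $d\theta\le[\sin\alpha+s^2(\tan\alpha-\sin\alpha)]\,ds$. The weight $(1-ys)^{-1/2}$ on $[0,1]$ has total mass $2/(1+\sqrt{1-y})$. The mean of $s^2$ under this weight increases with $y$, to $8/15$ at $y=1$. By Eq. (12),

$$\frac\pi2\big(1+\sqrt{1-y}\big)\le\frac{14\sin\alpha+16\tan\alpha}{15}.$$

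The right side is below $1.565$ at $\alpha=0.725$ and below $1.631$ at $\alpha=0.75$. So $\alpha>0.725$ always, and $\alpha>0.75$ when $\sqrt{1-y}\ge0.04$. Equation (B2) yields

$$w_1>0.162\ \text{ for all } y,\qquad w_1>0.175\ \text{ for } y\le\cos0.06. \tag{B3}$$

**2. Rays with $\phi\ge3\pi/2$ and $\alpha<\pi/2$.** Equation (12) gives $m(y_\theta)\le(\sin\alpha-\sin\theta)^{-1/2}$. Let $u=\sin(\pi/4-\theta/2)$, with value $u_0$ at $\theta=\alpha$. Since $|d\theta|\le2\sqrt2\,|du|$,

$$\phi-\int_0^\alpha\frac{d\theta}{\sqrt{1-\sin\theta}}\le2\int_{u_0}^\infty\Big[\frac1{\sqrt{u^2-u_0^2}}-\frac1u\Big]du=2\ln2<\sqrt2 .$$

Define $\eta_0=Ce^{1-\kappa\phi}<0.162$ and $\theta_0=\pi/2-\eta_0$. The last inequality and Eq. (B1) show that $\theta_0<\alpha$.

Both $m(y_\theta)$ and $\sec^2\theta$ increase on $[\theta_0,\alpha]$. Chebyshev's integral inequality and $\alpha-\theta_0\le\tan(\alpha-\theta_0)$ give

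$$\int_{\theta_0}^\alpha m\,d\theta\le\frac1{1+\tan\alpha\tan\theta_0}\int_{\theta_0}^\alpha m\sec^2\theta\,d\theta .$$

Together with Eq. (18), this implies

$$\phi\le J\tan\eta_0+\int_0^{\theta_0}mU\,d\theta,\qquad U=1-\frac{\cos^2\alpha}{\cos^2\theta}\in[0,1].$$

Now $mU\le m\sqrt U\le(1-\sin\theta)^{-1/2}$, so by Eq. (B1) the integral is at most $\phi-\sqrt2$. Therefore

$$\frac1J\le\kappa\tan\eta_0<1.01\,\kappa\eta_0<3.22\,e^{-\kappa\phi}. \tag{B4}$$

**3. Rays with $\alpha=\pi/2+\eta$, $\eta\ge0$.** These rays have $B>1$. A subscript $0$ now denotes the turning point, where $J_0=1/v_0$ is the largest value of $m$ on the ray.

On the incoming leg, bound $m$ by $J_0$ on the last $\theta$-interval of length $\sqrt2/J_0$, and by $(1-\sin\theta)^{-1/2}$ before it. Equation (B1) gives $\kappa\phi_0\le1+\ln(\kappa CJ_0)$, so

$$J_0>e^{\kappa\phi_0}/3.185. \tag{B5}$$

Put $\Pi=vI$. Along the ray, Eqs. (10) and (17) give

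$$\frac{d\alpha}{d\phi}=v,\qquad \frac{dv}{d\phi}=-H\cot\alpha,\qquad \frac{dJ}{d\phi}=\frac{\Pi}{\sin^2\alpha},\qquad \frac{d\Pi}{d\phi}=HJ.$$

Thus $\omega=\Pi/J\ge0$ obeys $d\omega/d\phi=H-\omega^2/\sin^2\alpha$. On the incoming leg let $\chi=\frac12(1-v)\tan(\alpha/2)$. By Eq. (9),

$$H-\frac{\chi^2}{\sin^2\alpha}-\frac{d\chi}{d\phi}=\frac{H(2+\cos\alpha)-v(1-v)}{2(1+\cos\alpha)}-\frac{(1-v)^2}{4(1+\cos\alpha)^2}\ge0.$$

So $\omega-\chi$ increases wherever it is negative. It starts at zero, and hence never becomes negative. In particular, $\Pi_0\ge(1-v_0)J_0/2$.

On the outgoing leg $v\ge v_0$. Set $\tilde\Pi=\Pi/(1-v_0)$ and $\delta=\int_{\phi_0}^{\phi}(1-v)\,d\phi=\phi-\phi_0-\eta$. Then

$$\frac{dJ}{d\delta}\ge\tilde\Pi,\qquad \frac{d\tilde\Pi}{d\delta}\ge\frac J2,\qquad \tilde\Pi_0\ge\frac{J_0}2.$$

Comparison with the corresponding linear system gives

$$J\ge J_0(\cosh\kappa\delta+\kappa\sinh\kappa\delta)\ge\tfrac12(1+\kappa)J_0e^{\kappa\delta}.$$

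Using Eq. (B5) and $\sin^2\alpha=\cos^2\eta\le e^{-\eta^2}$, we obtain

$$w_n<3.74\,e^{\kappa\eta-\eta^2}e^{-\kappa\phi_n}. \tag{B6}$$

By Eq. (B4), this also holds with $\eta=0$ for the rays of part 2.

**4. The ratio.** If $\eta\le0.06$, Eqs. (B3) and (B6) give

$$e^{\kappa\phi_n}\,\frac{w_n}{w_1}<\frac{3.74\,e^{0.06\kappa}}{0.162}<24.3.$$

If $\eta>0.06$, then $y=\cos\eta/B<\cos0.06$. Since $\kappa\eta-\eta^2\le1/8$, the same ratio is less than $3.74\,e^{1/8}/0.175<24.3$. ∎
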